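\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Om}{\Omega^+_{V_N}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of entropic repulsion on Sierpinski carpet graphs,\\
with a corrected constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take the Gaussian free field on a transient Sierpinski carpet graph, and condition it to be
nonnegative on the $N$th approximating subgraph. The main theorem of Chen and Ugurcan states that its
local sample means are asymptotic to $\sqrt{2\underline G\log t^N}$, where $t$ is the time scale
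factor and $\underline G$ is the infimum of the on-site variances. We show that this constant is
incorrect for every transient carpet. We prove the theorem, in its full generality, with
$\underline G$ replaced by the upper limit of the variances far from the coordinate hyperplanes. The
proof applies the maximum principle to the mean of the conditioned field, and uses no scaling limit.
It also gives the exact logarithmic asymptotics of the hard wall probability.
\end{abstract}

\section{Introduction}

Let $\mathcal G=(V,\sim)$ be a connected graph of bounded degree on which simple random walk $(Y_k)$
is transient. Its Laplacian, Dirichlet energy and Green's function are
\[
\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)],\qquad
E(f)=\sum_{\{x,y\}:\,x\sim y}[f(x)-f(y)]^2,\qquad
G(x,y)=\frac1{\deg y}\sum_{k\ge0}P^x[Y_k=y].
\]
The \emph{Gaussian free field} is the centered Gaussian family $(\varphi_x)_{x\in V}$ with covariance
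$G$, and $\PP$ denotes its law. Conditioning on
$\Omega_S^+=\{\varphi_x\ge0\text{ for all }x\in S\}$ places a \emph{hard wall} beneath a finite set
$S$. When $S$ is large the field responds by rising far above the wall, an effect known as
\emph{entropic repulsion}.

For a box $\Lambda_L$ of side $L$ in $\mathbb Z^d$, $d\ge3$, Bolthausen, Deuschel and Zeitouni
\cite{BDZ} proved that
\begin{equation}\label{eq:BDZ}
\log\PP(\Omega^+_{\Lambda_L})\sim-G(0,0)\capa(\Lambda_L)\log L^2,
\end{equation}
where $\capa$ is the random walk capacity, and that the conditioned field lies at height about
$\sqrt{2G(0,0)\log L^2}$. Other stationary Gaussian fields are treated in \cite{Sakagawa,Kurt,FFM}.
Chen and Ugurcan \cite{CU} took up the problem on Sierpinski carpet graphs, using Mosco convergence of
Dirichlet forms, relative entropy, and conditioning on a family of translated grids. The work closest
to ours in method is that of Chiarini and Pasqui \cite{CP} on $\mathbb Z^d$ with random conductances,
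where the essential supremum of the variances sets the height. They exploit the superharmonicity of
the conditional mean and an upper bound on its harmonicity defect (compare also \cite{DG}), together
with mesoscopic coarse graining, solidification estimates and entropy bounds.

Our aim is a short treatment of the carpet. The conditional mean $u$ is the potential $G\mu$ of a
measure $\mu$, which one may regard as the force exerted by the wall. The proof has two ingredients.
\begin{itemize}
\item \emph{Two local bounds on the force.} It is small where $u$ is high, by the Brascamp--Lieb
inequality, in the spirit of \cite{DG,CP}. It is large where $u$ is low, by Jensen's inequality in a
single Gaussian coordinate. The second bound replaces the large deviation estimates of
\cite{BDZ,CU,CP}: the height is found by the maximum principle, without any estimate of the hard wall
probability.
\item \emph{Moving test functions between cells.} Translation and reflection identify the variance
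that governs the height, and show that the boundary of the orthant has no effect on it.
\end{itemize}
Several devices are borrowed. Marking one vertex in each cell goes back to \cite{BDZ}. Splitting off
one Gaussian coordinate is standard; see \cite{FLW} for its use at a hard wall. The iteration in
Lemma~\ref{lem:main} is the classical argument behind Wiener's test, and shifting a symmetric box as in
\S\ref{sec:LDlower} is familiar from Gaussian persistence problems such as \cite{FFN}. A related
balance between a Laplacian and an exponential force appears in the variational problem of \cite{LS}.

\medskip
\emph{Notation.} We write $|\cdot|$ for the sup norm on $\mathbb R^d$ and for cardinality,
$e_1,\dots,e_d$ for the unit vectors, $\langle f,g\rangle=\sum_xf(x)g(x)$, and
$Gf(x)=\sum_yG(x,y)f(y)$. The standard normal distribution function is $\Phi$. Positive constants $c,C$
may depend on the carpet and on parameters already fixed, but never on $N$ or on a vertex.

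\subsection{Carpets and their graphs}

Divide $[0,1]^d$ into $\ell^d$ equal closed cubes, $\ell\ge3$, and let $F_1$ be the union of
$m<\ell^d$ of them. Repeating the pattern inside each retained cube gives
$F_1\supset F_2\supset\cdots$. The set $F=\bigcap_NF_N$ is a \emph{generalized Sierpinski carpet} if
\begin{enumerate}[label=(GSC\arabic*),leftmargin=5em,nosep]
\item every isometry of $[0,1]^d$ maps $F_1$ to itself;
\item $F_1$ is a connected set;
\item $\operatorname{int}(F_1\cap B)$ is connected or empty whenever $B\subset[0,1]^d$ is a cube made
of $2^d$ cubes of a grid $\ell^{-k}\mathbb Z^d$, $k\ge1$;
\item the edges of $[0,1]^d$ lie in $F_1$.
\end{enumerate}
Put $V_N=\ell^NF_N\cap\mathbb Z^d$ and $V_\infty=\bigcup_NV_N\subset\mathbb Z_+^d$. Joining vertices at
Euclidean distance $1$ gives the \emph{carpet graph} $\mathcal G_\infty$, on which we work from now on.

Connect the center of each cube of $F_N$ to its corners by unit resistors, and let $\mathcal R_N$ be
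the resistance of this network between opposite faces of $[0,1]^d$. There is $\rho>0$ such that
\begin{equation}\label{eq:scale}
\mathcal R_N\asymp\rho^N,\qquad t:=m\rho\ge\ell^2;
\end{equation}
see \cite{McG} and \cite[Proposition 5.1]{BB}. (In \cite{CU} these parameters are called
$\ell_F,m_F,\rho_F,t_F$.) We assume throughout that $\rho<1$, which is the transient case, and define
$\beta>0$ by $\rho=\ell^{-\beta}$. The only other analytic fact we need about the carpet is the
Barlow--Bass estimate\footnote{See \cite[Theorem 5.3]{BBgraph}; it is also an input of
\cite[\S2.4]{CU}. Graph distance is comparable to $|x-y|$. It is immaterial whether vertices are put at
the corners or at the centers of the unit cubes: the two graphs are roughly isometric, and the heat
kernel bounds which sum to \eqref{eq:green} are stable under rough isometries \cite{HK}.}
\begin{equation}\label{eq:green}
c\,(1+|x-y|)^{-\beta}\le G(x,y)\le C\,(1+|x-y|)^{-\beta}\qquad(x,y\in V_\infty).
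\end{equation}

\subsection{Main results}

Let $\underline G=\inf_{x\in V_\infty}G(x,x)$, and define
\[
G_*=\lim_{r\to\infty}\ \sup\{G(x,x):x\in V_\infty,\ x_1,\dots,x_d>r\}.
\]
Both numbers are positive and finite by \eqref{eq:green}. The first result is the counterpart of
\eqref{eq:BDZ}.

\begin{theorem}\label{thm:LD}
For every transient carpet, $\capa(V_N)\asymp\rho^{-N}$ and
\[
\lim_{N\to\infty}\frac{\log\PP(\Om)}{\capa(V_N)\log t^N}=-G_*.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{CU}, which confines the limit points of
$\log\PP(\Om)/(\rho^{-N}\log t^N)$ between two negative constants, written there as unspecified
multiples of the (finite, positive) capacity of $F$. The second result gives the height. Let
$\bar\varphi_{N,\epsilon}(x)$ be the average of $\varphi$ over
$V_{N,\epsilon}(x)=\{z\in V_N:|z-x|\le\epsilon\ell^N\}$.

\begin{theorem}\label{thm:height}
For every transient carpet and all $\epsilon,\eta>0$,
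\[
\lim_{N\to\infty}\PP\left(\max_{x\in V_N}
\left|\frac{\bar\varphi_{N,\epsilon}(x)}{\sqrt{\log t^N}}-\sqrt{2G_*}\right|\ge\eta
\ \middle|\ \Om\right)=0.
\]
\end{theorem}

The statement of \cite[Theorem 1.2]{CU} has the maximum outside the probability, and has
$\underline G$ in place of $G_*$. The change of constant cannot be avoided.

\begin{proposition}\label{prop:gap}
For every transient carpet, $G_*\ge\underline G+1/(12d^2)$.
\end{proposition}

Thus \emph{\cite[Theorem 1.2]{CU} is false as stated}: for small $\eta$ the probability there tends to
$1$. Its lower bound on the height is true but not sharp, and the upper bound of \cite[\S4.2]{CU} is
the part that fails. (In that argument, the estimate of the energy $K_2$ of a union of cubes omits the
interaction between distinct cubes.) The reason a larger constant appears is that vertices of variance
close to $G_*$ have positive density, and the field has to make room for their fluctuations.

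Section~\ref{sec:tools} contains the estimates on the variances and on the conditional mean.
Sections~\ref{sec:LD} and~\ref{sec:height} deduce the two theorems, independently of each other, and
Section~\ref{sec:gap} proves Proposition~\ref{prop:gap}. The Appendix states the two classical Gaussian
inequalities that we use.

\section{Variances and the conditional mean on carpet graphs}\label{sec:tools}

For $1\le k\le N$, the set $V_N$ is a union of $m^{N-k}$ translates $q+V_k$ with
$q\in\ell^k\mathbb Z_+^d$, which we call \emph{$k$-cells}. By reflection symmetry, two $k$-cells agree
on the intersection of their cubes. Hence each $k$-cell is the whole of
$V_\infty\cap(q+[0,\ell^k]^d)$. The ball $B_k(z)=\{y\in V_\infty:|y-z|\le\ell^k\}$ around a vertex $z$
contains a $k$-cell and is covered by boundedly many, so $|B_k(z)|\asymp|V_k|\asymp m^k$. Summing
\eqref{eq:green} over annuli around $x$ gives
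\begin{equation}\label{eq:sum}
\sum_{y\in B_k(z)}G(x,y)\le C\sum_{i=0}^km^i\rho^i\le Ct^k\qquad(x,z\in V_\infty).
\end{equation}

\subsection{Comparison of variances}

If $f$ has finite support, then $G(-\Delta f)=f$. So $\xi_f=\langle-\Delta f,\varphi\rangle$ satisfies
\begin{equation}\label{eq:xi}
\EE[\xi_f\varphi_x]=f(x),\qquad\EE[\xi_f^2]=E(f),\qquad\text{and hence}\quad f(x)^2\le G(x,x)E(f).
\end{equation}
The last inequality is nearly attained by the Green's function $f=f_{x,r}$, with pole $x$, of the walk
killed on leaving $\{y:|y-x|\le r\}$. Indeed, the strong Markov property and \eqref{eq:green} give
\begin{equation}\label{eq:killed}
E(f_{x,r})=f_{x,r}(x)\ge G(x,x)-Cr^{-\beta}.
\end{equation}

For $0\le j\le d$, let $\mathcal T_j$ be the set of nonzero, finitely supported functions on $V_\infty$
that vanish on each hyperplane $\{y_i=0\}$ with $i\le j$. Put
\[
g_j=\sup_{f\in\mathcal T_j}\frac{\|f\|_\infty^2}{E(f)},\qquad\text{so that}\quad
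\infty>g_0\ge g_1\ge\dots\ge g_d.
\]
Permutations of the coordinates are automorphisms of $\mathcal G_\infty$. So \eqref{eq:killed} implies
\begin{equation}\label{eq:gj}
G(x,x)\le g_j+Cr^{-\beta}\quad\text{if at least $j$ coordinates of $x$ exceed $r$.}
\end{equation}
Let $n$ be the largest integer such that $[0,1]^n\times\{0\}^{d-n}\subset F_1$. Then $1\le n\le d-1$.

\begin{lemma}\label{lem:g}
We have $g_n=g_{n+1}=\dots=g_d=G_*$ and $g_{n-1}\le2G_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:gj}, $G_*\le g_d$. Any $f\in\mathcal T_d$ is supported in some $(0,\ell^k)^d$, so it can be
translated to any $k$-cell without changing its energy. Translate it to the cell at the corner of $V_N$
opposite the origin, use \eqref{eq:xi}, and let $N\to\infty$. This gives $g_d\le G_*$.

Now let $j<d$, and let $f\in\mathcal T_j$ be supported in $[0,\ell^k)^d$, $k\ge1$. We turn $f$ into an
element $\tilde f$ of $\mathcal T_{j+1}$ with the same sup norm, in two ways.

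\emph{Reflection.} By (GSC4), both $V_k$ and $\ell^ke_{j+1}+V_k$ are cells. On their union set
\[
\tilde f(y)=f(y_1,\dots,y_j,|y_{j+1}-\ell^k|,y_{j+2},\dots,y_d),
\]
and set $\tilde f=0$ elsewhere. Then $\tilde f\in\mathcal T_{j+1}$. Every edge meeting its support lies
in one of the two cells, so $E(\tilde f)\le2E(f)$. Thus $g_j\le2g_{j+1}$.

\emph{Translation to the side of a hole.} Suppose $j\ge n$. Among the cubes $\ell^{-1}(p+[0,1]^d)$ with
$p\in\{0,\dots,\ell-1\}^{j+1}\times\{0\}^{d-j-1}$, some are retained in $F_1$ and some are removed. So a
retained index $p$ is adjacent to a removed index $p'$, and by (GSC1) we may take $p'=p-e_{j+1}$. Set
$\tilde f(y)=f(y-\ell^kp)$ on the cell $\ell^kp+V_k$, and $\tilde f=0$ elsewhere. Since $p_{j+1}\ge1$, we
have $\tilde f\in\mathcal T_{j+1}$. A lattice step from the support of $\tilde f$ that leaves the cube of
this cell has direction $-e_i$ with $i\ge j+1$. If $i>j+1$, it leaves the orthant. If $i=j+1$, the only
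cube of the grid $\ell^k\mathbb Z_+^d$ containing its endpoint is the removed cube
$\ell^k(p'+[0,1]^d)$. Neither step is an edge of $\mathcal G_\infty$. Hence $E(\tilde f)=E(f)$, and
$g_j\le g_{j+1}$.
\end{proof}

From now on we write
\[
h_N(g)=\sqrt{2g\log t^N}.
\]

\begin{lemma}\label{lem:count}
If $g>G_*$ and $h=h_N(g)$, then $\displaystyle\sum_{x\in V_N}e^{-h^2/2G(x,x)}\le C\rho^{-N}$.
\end{lemma}

\begin{proof}
By induction $F_N$ contains $[0,1]^n\times\{0\}^{d-n}$. The cubes along this face form $\ell^{(n-1)N}$
parallel rows, which provide edge-disjoint paths of $2\ell^N$ resistors between two opposite faces.
So $\mathcal R_N\le2\ell^{(2-n)N}$, and \eqref{eq:scale} gives $\ell^{n-2}\le\rho^{-1}$.

Fix $r$ such that the error term in \eqref{eq:gj} is at most $g-G_*$. The summand equals
$t^{-Ng/G(x,x)}$. We sort the vertices by the number of their coordinates that exceed $r$, and use
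Lemma~\ref{lem:g}.
\begin{itemize}[nosep]
\item At least $n$: here $G(x,x)\le g$, and the contribution is at most $Cm^Nt^{-N}=C\rho^{-N}$.
\item Exactly $n-1$: here $G(x,x)\le2g$, and the contribution is at most
$C\ell^{(n-1)N}t^{-N/2}\le C\ell^{(n-2)N}$, since $t\ge\ell^2$.
\item At most $n-2$: there are at most $C\ell^{(n-2)N}$ such vertices, each contributing at most $1$.
\qedhere
\end{itemize}
\end{proof}

\subsection{The force exerted by the wall}

Write $\PP^+=\PP(\,\cdot\mid\Om)$ and $u(x)=\EE^+[\varphi_x]$ for $x\in V_\infty$. Let $\Gamma$ be the
restriction of $G$ to $V_N\times V_N$, a positive definite matrix. The indicator of an orthant is
log-concave, so the Brascamp--Lieb inequality (Proposition~\ref{prop:BL}) gives, for $x\in V_N$ and
$s\ge0$,
\begin{equation}\label{eq:BL}
\EE^+|\varphi_x-u(x)|\le\sqrt{G(x,x)}\le C,\qquad
\PP^+(\varphi_x\le u(x)-s)\le e^{-s^2/2G(x,x)}.
\end{equation}

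\begin{lemma}\label{lem:force}
We have $u=G\mu$ for a measure $\mu\ge0$ on $V_N$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $x\in V_N$, $h\ge0$ and $u(x)\ge h+1$, then $\mu(x)\le e^d\,e^{-h^2/2G(x,x)}$.
\item If $f\ge0$ is supported in $V_N$, $E(f)=1$ and $f(x)>0$, then
$\langle f,\mu\rangle\ge\Phi\bigl(-1-u(x)/f(x)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\PP^+$ the field on $V_N$ has density $p(\phi)\propto e^{-\langle\phi,\Gamma^{-1}\phi\rangle/2}$
on $[0,\infty)^{V_N}$. Let $p_x$ be the marginal density of $\varphi_x$, and put $\mu(x)=p_x(0)$.
Integrating $(\Gamma^{-1}\phi)_x\,p=-\partial p/\partial\phi_x$ over the orthant gives
$\EE^+(\Gamma^{-1}\varphi)_x=\mu(x)$. For any $y\in V_\infty$, the conditional expectation of
$\varphi_y$ given the field on $V_N$ is $\sum_{x\in V_N}G(y,x)(\Gamma^{-1}\varphi)_x$. Hence $u=G\mu$.

(i): The field $\zeta=\varphi-\varphi_xG(x,\cdot)/G(x,x)$ is independent of $\varphi_x$ under $\PP$. So,
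as a function of $s\ge0$,
\[
p_x(s)\propto e^{-s^2/2G(x,x)}\,
\PP\left(\zeta_y+s\,\frac{G(x,y)}{G(x,x)}\ge0\text{ for all }y\in V_N\setminus\{x\}\right).
\]
The last factor increases with $s$, and $G(x,x)\ge1/(2d)$. Therefore $p_x\ge e^{-d}\mu(x)$ on $[0,1]$.
It follows that $\mu(x)\le e^d\,\PP^+(\varphi_x\le1)$, and \eqref{eq:BL} applies.

(ii): By \eqref{eq:xi}, under $\PP$ the variable $\xi=\xi_f$ is standard normal and independent of
$\psi=\varphi-\xi f$. So under $\PP^+$, given $\psi$, it has the law of a standard normal $Z$
conditioned on $Z\ge T$, where
\[
T=\max_{y:\,f(y)>0}\frac{-\psi_y}{f(y)}\ \ge\ \frac{-\psi_x}{f(x)}.
\]
For fixed $s$, the law of $Z$ given $Z\ge s$ stochastically dominates that of $\max(Z,s)$. The latter
has mean $\Psi(s):=\EE(s-Z)_+$, and $\Psi$ is convex and increasing with $\Psi(s)\ge\Phi(s-1)$. Moreover
$\EE^+\xi=\langle-\Delta f,G\mu\rangle=\langle f,\mu\rangle\ge0$, whence $\EE^+\psi_x\le u(x)$. By
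Jensen's inequality,
\[
\langle f,\mu\rangle=\EE^+\xi\ \ge\ \EE^+\Psi\left(\frac{-\psi_x}{f(x)}\right)
\ \ge\ \Psi\left(\frac{-u(x)}{f(x)}\right)\ \ge\ \Phi\left(-1-\frac{u(x)}{f(x)}\right).\qedhere
\]
\end{proof}

\subsection{The main lemma}

\begin{lemma}\label{lem:main}
As $N\to\infty$, $\ \min_{V_N}u\ge(1-o(1))\,h_N(G_*)$.
\end{lemma}

\begin{proof}
Fix $g\in(0,G_*)$ and put $h=h_N(g)$. Let $x$ minimize $u$ over $V_N$. It is enough to show that
$u(x)\ge(1-o(1))h$, so we may assume $u(x)<h$. Since $G\ge c\rho^N$ on $V_N\times V_N$ and $u=G\mu$,
this gives
\begin{equation}\label{eq:mass}
\mu(V_N)\le Ch\rho^{-N}.
\end{equation}

\textbf{Step 1: $u\ge h$ somewhere in almost every cell.}
By Lemma~\ref{lem:g} there are $k$, a function $f$ supported in $(0,\ell^k)^d$, and a vertex $x_0$, all
independent of $N$, with $E(f)=1$ and $f(x_0)^2>g$. As $E(|f|)\le E(f)$, we may take $f\ge0$. Fix
$\theta$ with $g/f(x_0)^2<\theta<1$. The translates $f_q$ of $f$ to the $k$-cells $q+V_k$ of $V_N$ have
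energy $1$ and disjoint supports. Call a cell \emph{low} if $u(q+x_0)<h$. For a low cell and large $N$,
Lemma~\ref{lem:force}(ii) gives
\[
\langle f_q,\mu\rangle\ge\Phi\bigl(-1-h/f(x_0)\bigr)\ge t^{-\theta N}.
\]
By \eqref{eq:mass}, the number of low cells is at most
$Ch\rho^{-N}t^{\theta N}=Ch\,t^{-(1-\theta)N}m^N=o(m^N)$.

Let $A_i=\{y\in B_i(x):u(y)\ge h\}$. For $k\le i\le N$ the ball $B_i(x)$ contains an $i$-cell of $V_N$,
and so it contains $m^{i-k}$ of the $k$-cells. Hence for each fixed $J$ and all large $N$,
\begin{equation}\label{eq:dense}
|A_i|\ge\tfrac12m^{i-k}\qquad(N-J\le i\le N).
\end{equation}

\textbf{Step 2: the maximum principle.}
For $i$ as in \eqref{eq:dense}, let $w=t^{-i}G\one_{A_i}$. By \eqref{eq:green}, \eqref{eq:sum} and
\eqref{eq:dense},
\[
w\ge2c_1\ \text{on }B_i(x),\qquad w\le C_1\ \text{everywhere},\qquad
w(y)\le C\rho^K\ \text{if }|y-x|=\ell^{i+K},\ K\ge1,
\]
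with constants independent of $i,J,K,N$. Fix an integer $K$ with $C\rho^K\le c_1$. Put
$\omega_i=\max_{B_i(x)}(h-u)_+$, which is at most $h$ because $u\ge0$, and consider
\[
v=h-u-\omega_{i+K}\left(1-\frac{w-c_1}{C_1}\right).
\]
Off $A_i$ we have $\Delta v=\mu\ge0$. On $A_i$ and on $\{y:|y-x|=\ell^{i+K}\}$ we have $v\le0$. So
$v\le0$ throughout $B_{i+K}(x)$. Restricting to $B_i(x)$ yields
$\omega_i\le(1-c_1/C_1)\,\omega_{i+K}$. Now take $J=jK$ and iterate. For each fixed $j$ and all large
$N$,
\[
h-u(x)\le\omega_{N-jK}\le(1-c_1/C_1)^j\,h.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:LD}}\label{sec:LD}

Let $\sigma(x)=\deg(x)\,P^x[Y_k\notin V_N\text{ for all }k\ge1]$, $x\in V_N$, be the equilibrium
measure of $V_N$. Its total mass is $\kappa:=\capa(V_N)$, and $G\sigma=1$ on $V_N$ by the last exit
decomposition. From \eqref{eq:green} we get $1\ge c\rho^N\kappa$. Summing $G\sigma=1$ over $V_N$ and
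using \eqref{eq:sum}, we get $|V_N|\le Ct^N\kappa$. Thus $\kappa\asymp\rho^{-N}$. Note also that
$\sigma=\Gamma^{-1}\one$, and that $X=\langle\sigma,\varphi\rangle$ is centered Gaussian with variance
$\kappa$.

\subsection{Lower bound}\label{sec:LDlower}

Fix $g>G_*$, let $h=h_N(g)$, and let $S=\{|\varphi_x|\le h\text{ for all }x\in V_N\}$. Shifting the
Gaussian density by $h$ and using the symmetry of $S$, we find
\[
\PP(\Om)\ge\PP\bigl(|\varphi_x-h|\le h\text{ for all }x\in V_N\bigr)
=e^{-h^2\kappa/2}\,\EE[\cosh(hX)\one_S]\ge e^{-h^2\kappa/2}\,\PP(S).
\]
By \v Sid\'ak's inequality (Proposition~\ref{prop:Sidak}) and Lemma~\ref{lem:count}, for large $N$,
\[
\PP(S)\ge\prod_{x\in V_N}\left(1-e^{-h^2/2G(x,x)}\right)\ge\exp(-C\rho^{-N}).
\]
Hence $\log\PP(\Om)\ge-g\kappa\log t^N-C\kappa$. Let $N\to\infty$ and then $g\downarrow G_*$.

\subsection{Upper bound}

Let $a=\min_{V_N}u\ge0$, so that $\EE^+X\ge a\kappa$. By Jensen's inequality,
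\[
e^{a^2\kappa}\le\EE^+e^{aX}\le\frac{\EE e^{aX}}{\PP(\Om)}=\frac{e^{a^2\kappa/2}}{\PP(\Om)}.
\]
So $\log\PP(\Om)\le-a^2\kappa/2\le-(1-o(1))\,G_*\kappa\log t^N$, by Lemma~\ref{lem:main}.\qed

\section{Proof of Theorem \ref{thm:height}}\label{sec:height}

Put $h_*=h_N(G_*)$. We shall prove that
\begin{equation}\label{eq:L1}
\sum_{z\in V_N}|u(z)-h_*|=o(m^Nh_*).
\end{equation}
This suffices. Indeed, if $j\ge0$ is fixed with $\ell^{-j}\le\epsilon$, then for $N>j$ every
$V_{N,\epsilon}(x)$ contains an $(N-j)$-cell, and so has at least $cm^N$ vertices. By \eqref{eq:BL} and
\eqref{eq:L1},
\[
\EE^+\max_{x\in V_N}|\bar\varphi_{N,\epsilon}(x)-h_*|
\le Cm^{-N}\sum_{z\in V_N}\EE^+|\varphi_z-h_*|=o(h_*),
\]
and Markov's inequality gives the theorem.

\subsection{Lower bound}

By Lemma~\ref{lem:main}, $(h_*-u)_+=o(h_*)$ uniformly on $V_N$. So the vertices with $u<h_*$ contribute
$o(m^Nh_*)$ to \eqref{eq:L1}.

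\subsection{Upper bound}

Fix $g>G_*$ and let $h=h_N(g)$. Write $\mu=\mu_1+\mu_2$, where $\mu_1$ is the restriction of $\mu$ to
$\{u\le h+1\}$. On the support of $\mu_1$ we have $G\mu_1\le u\le h+1$. Off this support $G\mu_1$ is
harmonic, and it tends to $0$ at infinity. By the maximum principle $G\mu_1\le h+1$ everywhere, so that
\[
u\le h+1+G\mu_2.
\]
Lemmas~\ref{lem:force}(i) and~\ref{lem:count} give $\mu_2(V_N)\le C\rho^{-N}$. By \eqref{eq:sum}, the sum
of $G\mu_2$ over $V_N$ is therefore at most $Ct^N\rho^{-N}=Cm^N$. Hence
\[
\frac1{|V_N|}\sum_{z\in V_N}(u(z)-h_*)_+\le h-h_*+C=\left(\sqrt{g/G_*}-1\right)h_*+C.
\]
Divide by $h_*$, let $N\to\infty$, and then let $g\downarrow G_*$. This proves \eqref{eq:L1}.\qed

\section{Proof of Proposition \ref{prop:gap}}\label{sec:gap}

We cut a symmetric Green's function in half. Let $k\ge2$ and
$x=(\ell^{k-1},\dots,\ell^{k-1},\ell^k)$. This point is a corner of a $(k-1)$-cell along the $d$th axis,
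so it is a vertex. It lies on the face shared by the cells $V_k$ and $U=\ell^ke_d+V_k$. Take
$f=f_{x,r}$ with $r=\ell^{k-1}-1$. By \eqref{eq:killed},
\[
a:=f(x)=E(f)\ge\underline G-C\rho^k.
\]
The support of $f$ and its neighbors lie in $V_k\cup U$, so $f$ is invariant under the reflection that
exchanges these two cells.

Since $-\Delta f(x)=1$, some neighbor $y$ of $x$ has $f(x)-f(y)\ge1/(2d)$. By symmetry we may assume
$y\ne x+e_d$. If $y=x-e_d$, the edge $xy$ is not contained in $U$. Otherwise $y_d=\ell^k$, and
$x,\ x-e_d,\ y-e_d,\ y$ is a path in $V_k$, because every vertex of $V_k$ is a corner of a unit cube of
$\ell^kF_k$. None of its three edges is contained in $U$. In either case, by Cauchy--Schwarz, the edges
not contained in $U$ contribute at least $\delta:=1/(12d^2)$ to $E(f)$.

Define $\tilde f(z)=f(z+\ell^ke_d)$ for $z\in V_k$, and $\tilde f=0$ elsewhere. Its support lies in
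$(0,\ell^k)^{d-1}\times[0,\ell^k)$, so $\tilde f\in\mathcal T_{d-1}$ and $0<E(\tilde f)\le a-\delta$. As
$n\le d-1$, Lemma~\ref{lem:g} gives
\[
G_*=g_{d-1}\ge\frac{a^2}{a-\delta}\ge a+\delta\ge\underline G+\delta-C\rho^k.
\]
Let $k\to\infty$.\qed

\appendix
\section{Appendix: two Gaussian inequalities}

Let $\gamma$ be a nondegenerate centered Gaussian measure on $\mathbb R^M$.

\begin{proposition}[Brascamp--Lieb]\label{prop:BL}
Let $\gamma'$ be a probability measure with a log-concave density with respect to $\gamma$, and let $Y$
be a nonzero linear functional. Then $\Var_{\gamma'}Y\le\Var_\gamma Y$, and for $s\ge0$,
\[
\gamma'\bigl(Y\le\EE_{\gamma'}Y-s\bigr)\le\exp\bigl(-s^2/(2\Var_\gamma Y)\bigr).
\]
\end{proposition}

\begin{proof}
The variance bound is \cite[Theorem 5.1]{BL}. It applies also to $\gamma'$ tilted by $e^{\lambda Y}$, so
the second derivative of $\lambda\mapsto\log\EE_{\gamma'}e^{\lambda Y}$ is at most $\Var_\gamma Y$.
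Integrate twice and use the exponential Chebyshev inequality.
\end{proof}

\begin{proposition}[\v Sid\'ak \cite{Sidak}]\label{prop:Sidak}
For $h>0$, $\ \gamma(|z_i|\le h\text{ for all }i)\ge\prod_{i=1}^M\gamma(|z_i|\le h)$.
\end{proposition}

\end{document}
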